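\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\fold}{fold}

\title{Boolean functions with bounded Fourier folding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The folding number of a Boolean function is the largest number of pairs in its Fourier support that have the same sum. We show that it need not grow with the size of the support: there are Boolean functions with arbitrarily large Fourier support and folding number $8$. They can be described by affine vector space partitions in which any nine elements span the whole space.
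\end{abstract}

\section{Introduction}
\label{sec_introduction}

The \emph{Fourier support} $S$ of a Boolean function $f\colon\F_2^n\to\{\pm1\}$ is the set of linear forms at which the Fourier transform of $f$ does not vanish. Its size $s$ is the \emph{sparsity} of $f$. When $f$ is restricted to an affine hyperplane $\gamma(x)=c$, the coefficients at $\alpha$ and $\alpha+\gamma$ fold into one. The \emph{folding number} $\fold(f)$ is the largest number of pairs in $S$ that one such restriction can fold. How large the folding number must be is a question from the study of the log-rank conjecture \cite{LS}. Indeed, the matrix $(f(x+y))_{x,y}$ has rank $s$, and its deterministic communication complexity is polynomially related to the least depth of a parity decision tree for $f$ \cite{HHL}. A general bound $\fold(f)=\Omega(s^{1-\varepsilon})$ would give trees of depth $O(s^{\varepsilon})$ by a greedy choice of the queries. For upper bounds on the depth see \cite{TWXZ,STV,MS} and the recent preprint \cite{Zhang}.

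Montanaro and Osborne \cite{MO} conjectured that $\fold(f)=\Omega(s)$. This was refuted by Hatami, Hosseini, Lovett, and Ostuni \cite{HHLO}, whose examples have folding number $O(s^{5/6})$. In the other direction, Mande and Sanyal \cite{MS} proved that $\fold(f)\ge3$ whenever $s>4$. As far as we know, it has remained open whether the folding number has to grow like a power of $s$, and even whether it has to tend to infinity. We answer both questions in the negative. For every $h\ge1$ there is a Boolean function of sparsity $4^h$ with folding number at most $8$. So the bound of Mande and Sanyal has the correct order of magnitude. The best constant, which lies between $3$ and $8$, is not determined here.

We describe our examples using the notion of an affine vector space partition, studied by Bamberg, Filmus, Ihringer, and Kurz \cite{BFIK}. They prescribe the parts at infinity, using a spread or planes of the Klein quadric, and extend them to disjoint affine subspaces. In their main examples any two elements span the whole space, which forces irreducibility. We show that for partitions defined by quadratic forms the largest number of elements in a hyperplane equals the folding number of an associated Boolean function. Then we build partitions of this kind from forms whose shape also occurs in their Klein quadric example. The algebraic ingredients are classical: the forms of Gold \cite{Gold}, whose small differential uniformity is discussed in \cite{Nyberg93}, and the field automorphism behind the Suzuki--Tits ovoids \cite{Tits}. Making a form of odd dimension non-degenerate by one more variable is familiar from Kerdock codes \cite{Kerdock} and from \cite{LM}. For other links between affine partitions and bent functions see \cite{Agievich}.

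Section~\ref{sec_preliminaries} fixes the notation and recalls the lower bound. In Section~\ref{sec_functions} we explain why addressing functions, the type of example used in \cite{HHLO}, cannot go below the order $\sqrt s$, and we give another way to pass from a partition to a Boolean function. The partitions are constructed in Section~\ref{sec_constructions}. Section~\ref{sec_minimum} contains the main result, Theorem~\ref{thm_main}. There we also deduce that a lemma of Shpilka, Tal, and Volk \cite{STV} on the spectral norm of restrictions is sharp up to a constant factor. Some open problems are collected in Section~\ref{sec_conclusion}.

\section{Preliminaries and lower bounds}
\label{sec_preliminaries}

All vector spaces are finite-dimensional over $\F_2$, and $X^*$ denotes the dual of $X$. Every function $f\colon X\to\mathbb{R}$ has a unique expansion
\[
  f(x)=\sum_{\alpha\in X^*}\widehat f(\alpha)(-1)^{\alpha(x)}.
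\]
We put $S_f=\{\alpha\in X^*:\widehat f(\alpha)\neq0\}$. The \emph{sparsity} of $f$ is $\#S_f$ and its \emph{spectral norm} is $\sum_\alpha|\widehat f(\alpha)|$. We call $f$ \emph{Boolean} if its values are $\pm1$, and \emph{flat} (or plateaued) if $|\widehat f|$ is constant on $S_f$.

\begin{definition}
  For $\gamma\in X^*\setminus\{0\}$ let $m_f(\gamma)$ be the number of unordered pairs $\{\alpha,\beta\}\subseteq S_f$ with $\alpha+\beta=\gamma$. The \emph{folding number} of $f$ is $\fold(f)=\max_{\gamma\neq0}m_f(\gamma)$.
\end{definition}

In the notation of \cite{HHLO} we have $\#\big((S_f+\gamma_1)\cap(S_f+\gamma_2)\big)=2m_f(\gamma_1+\gamma_2)$ for $\gamma_1\neq\gamma_2$. Using the values $0,1$ instead of $\pm1$ can only add or remove the element $0$ of $S_f$, so it changes the folding number by at most one. A translation of $X$ only changes signs of Fourier coefficients. Hence all of these notions also make sense for functions on an affine space.

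\begin{lemma}
  \label{lemma_two_pairs}
  Let $f$ be Boolean and $\gamma\neq0$. Then $m_f(\gamma)\neq1$. If $f$ is flat, then $m_f(\gamma)$ is even.
\end{lemma}
\begin{proof}
  Comparing the coefficients at $\gamma$ in $f^2=1$ gives
  \begin{equation}
    \sum_{\{\alpha,\beta\}\subseteq S_f\,:\,\alpha+\beta=\gamma}\widehat f(\alpha)\widehat f(\beta)=0.\label{eq_cancellation}
  \end{equation}
  The $m_f(\gamma)$ summands are non-zero. For flat $f$ they have the same absolute value.
\end{proof}

For completeness we include a proof of the known lower bound.

\begin{lemma}[Mande and Sanyal \cite{MS}]
  \label{lemma_three_pairs}
  A Boolean function $f$ of sparsity $s>4$ satisfies $\fold(f)\ge3$.
\end{lemma}
\begin{proof}
  Assume $\fold(f)\le2$. After multiplying $f$ by a character and a sign we have $w:=\widehat f(0)>0$. By Lemma~\ref{lemma_two_pairs}, each element of $S_f\setminus\{0\}$ is the sum of exactly one pair in $S_f\setminus\{0\}$. So this set splits into $t=(s-1)/3$ triples with sum zero. For the coefficients $w_1,w_2,w_3$ of such a triple, Equation~(\ref{eq_cancellation}) gives $ww_1=-w_2w_3$, $ww_2=-w_1w_3$, and $ww_3=-w_1w_2$. Hence $|w_1|=|w_2|=|w_3|=w$ and $w_1w_2w_3<0$. Parseval's identity yields $w=1/\sqrt s$.

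  Each triple contributes to $f(x)/w$ three signs with product $-1$, and their sum is $1$ or $-3$. Since $f$ takes both values, $\sqrt s$ is an integer with $\sqrt s\equiv-\sqrt s\equiv1+t\pmod4$. Thus $4$ divides $s=1+3t$, so that $t\equiv1\pmod 4$ and $\sqrt s\equiv2\pmod4$. The mean $w$ of $f$ is a dyadic rational, so $\sqrt s$ is a power of two. This forces $s=4$, a contradiction.
\end{proof}

Apart from the parameter $\eta$, the following terminology is taken from \cite{BFIK}.

\begin{definition}
  An \emph{affine vector space partition}, or \emph{avsp}, of $X$ is a partition $\cA$ of $X$ into proper affine subspaces. The \emph{part at infinity} of $A\in\cA$ is the linear subspace $A^\infty$ of which $A$ is a coset. We call $\cA$ \emph{tight} if $\bigcap_{A\in\cA}A^\infty=\{0\}$, and \emph{irreducible} if no proper affine subspace of $X$ is a union of two or more elements of $\cA$. By $\eta(\cA)$ we denote the largest number of elements of $\cA$ that are contained in one affine hyperplane.
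\end{definition}

So any $\eta(\cA)+1$ elements of $\cA$ have affine span $X$. The spread construction for even $n$ and the Klein quadric construction in \cite[Section~5]{BFIK} both have $\eta=1$.

\section{Boolean functions from avsps}
\label{sec_functions}

\subsection{Addressing functions}

Let $A_1,\dots,A_r$ be pairwise disjoint proper affine subspaces of $X$, for example the elements of an avsp. Their \emph{addressing function} $g\colon X\times\F_2^r\to\{\pm1\}$ is given by $g(x,y)=(-1)^{y_i}$ if $x\in A_i$, and by $g(x,y)=1$ if $x$ lies in no $A_i$. The examples with exponent $5/6$ in \cite{HHLO} are of this kind. No choice of the subspaces brings the exponent below $1/2$:

\begin{lemma}
  An addressing function $g$ of sparsity $s$ satisfies $\fold(g)\ge\sqrt{s/8}$.
\end{lemma}
\begin{proof}
  The indicator function $1_{A_i}$ has as Fourier support the annihilator $U_i$ of $A_i^\infty$. Since
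  \[
    g(x,y)=1+\sum_{i=1}^r1_{A_i}(x)\big((-1)^{y_i}-1\big),
  \]
  the set $S_g$ consists of the cosets $U_i+y_i$ and a subset of $\bigcup_iU_i$. Let $U_1$ have the largest dimension $c$. Disjointness gives $r\le2^c$, so that $s\le2\cdot4^c$. Every non-zero $\gamma\in U_1$ is the sum of $2^{c-1}$ pairs in $U_1+y_1$.
\end{proof}

\subsection{Quadratic avsps}

An addressing function spends a whole coset of Fourier coefficients on each subspace. For the following partitions one coefficient per subspace is enough.

Let $V$ be a vector space of dimension $2h\ge2$. A \emph{quadratic form} on $V$ is a map $Q\colon V\to\F_2$ whose \emph{polar form} $B_Q(v,w)=Q(v+w)+Q(v)+Q(w)$ is bilinear. We write $\rad(Q)=\{v\in V:B_Q(v,\cdot)=0\}$ and call $Q$ \emph{non-degenerate} if $\rad(Q)=\{0\}$.

\begin{definition}
  Let $L$ be a vector space of quadratic forms on $V$ and let $R$ be a further quadratic form. The pair $(R,L)$ is \emph{admissible} if $R+P$ is non-degenerate for all $P\in L$. For such a pair we put $X=L\times V^*$ and
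  \[
    A_v=\big\{\big(P,B_{R+P}(v,\cdot)\big):P\in L\big\}\subseteq X
  \]
  for $v\in V$. We call $\cA(R,L)=\{A_v:v\in V\}$ a \emph{quadratic avsp}.
\end{definition}

The elements of $L$ themselves may be degenerate. For $a\in V\setminus\{0\}$ we set
\[
  L_a=\{P\in L:a\in\rad(P)\}\quad\text{and}\quad K_a=\{w\in V:B_P(a,w)=0\text{ for all }P\in L\}.
\]
The linear map $L\to V^*$, $P\mapsto B_P(a,\cdot)$ has kernel $L_a$, and its image is the annihilator of $K_a$. Therefore
\begin{equation}
  \#K_a=2^{2h-\dim(L)}\cdot\#L_a.\label{eq_kernel}
\end{equation}

\begin{lemma}
  \label{lemma_partition}
  Let $(R,L)$ be admissible. Then $\cA(R,L)$ is an avsp of $X$ with $4^h$ elements of dimension $\dim(L)$. For $v\neq w$ we have $\#(A_v^\infty\cap A_w^\infty)=\#L_{v+w}$.
\end{lemma}
\begin{proof}
  The set $A_v$ is the graph of the affine map $P\mapsto B_R(v,\cdot)+B_P(v,\cdot)$ from $L$ to $V^*$. So it is an affine subspace with $A_v^\infty=\{(P,B_P(v,\cdot)):P\in L\}$, which gives the dimension and the intersections at infinity. For fixed $P\in L$ the map $v\mapsto B_{R+P}(v,\cdot)$ is a bijection from $V$ to $V^*$. Hence every point $(P,\xi)$ lies in exactly one $A_v$.
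\end{proof}

Thus $L$ prescribes the parts at infinity, and $R$ provides translations that make them disjoint. In the language of \cite{BFIK}, the form $R$ solves the extension problem.

\begin{lemma}
  \label{lemma_hyperplanes}
  If $(R,L)$ is admissible, then $\eta(\cA(R,L))=\frac12\max_{a\neq0}\#K_a$.
\end{lemma}
\begin{proof}
  An affine hyperplane of $X$ has an equation $\ell(P)+\xi(a)=c$, where $\ell\in L^*$, $a\in V$, $c\in\F_2$, and $(\ell,a)\neq(0,0)$. It contains $A_v$ if and only if
  \begin{equation}
    B_P(a,v)=\ell(P)\text{ for all }P\in L\qquad\text{and}\qquad B_R(a,v)=c.\label{eq_contained}
  \end{equation}
  This is impossible for $a=0$, so let $a\neq0$. The solutions $v$ of the first condition form a coset of $K_a$, if there are any. The linear form $B_R(a,\cdot)$ does not vanish on $K_a$. Otherwise it would equal $B_P(a,\cdot)$ for some $P\in L$, and $a$ would lie in $\rad(R+P)$. Hence (\ref{eq_contained}) has either $0$ or $\frac12\#K_a$ solutions. The second case occurs for $\ell=0$ and $c=0$.
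\end{proof}

\begin{proposition}
  \label{prop_function}
  Let $(R,L)$ be admissible. Then
  \[
    f(P,\xi)=2^{-h}\sum_{v\in V}(-1)^{R(v)+P(v)+\xi(v)}
  \]
  is a flat Boolean function on $X=L\times V^*$ of sparsity $4^h$, and
  \begin{equation}
    \fold(f)=\eta(\cA(R,L))=2^{2h-1-\dim(L)}\cdot\max_{a\neq0}\#L_a.\label{eq_fold}
  \end{equation}
\end{proposition}
\begin{proof}
  Fix $(P,\xi)\in X$ and put $Q=R+P$. Then
  \[
    f(P,\xi)^2=4^{-h}\sum_{a\in V}(-1)^{Q(a)+\xi(a)}\sum_{v\in V}(-1)^{B_Q(a,v)}.
  \]
  As $Q$ is non-degenerate, the inner sum vanishes for $a\neq0$. So $f^2=1$.

  For each $v\in V$ the map $\alpha_v(P,\xi)=P(v)+\xi(v)$ is a linear form on $X$. Its restriction to $\{0\}\times V^*$ determines $v$. So the defining sum is the Fourier expansion of $f$, with $S_f=\{\alpha_v:v\in V\}$ and $\widehat f(\alpha_v)=2^{-h}(-1)^{R(v)}$.

  For $a\neq0$ we have
  \[
    (\alpha_v+\alpha_{v+a})(P,\xi)=P(a)+B_P(a,v)+\xi(a).
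  \]
  Hence $\alpha_w+\alpha_{w'}=\alpha_v+\alpha_{v+a}$ holds if and only if $w+w'=a$ and $w\in v+K_a$. There are $\#K_a$ such ordered pairs $(w,w')$, so that $m_f(\alpha_v+\alpha_{v+a})=\frac12\#K_a$. Now apply Lemma~\ref{lemma_hyperplanes} and Equation~(\ref{eq_kernel}).
\end{proof}

\section{Constructions of quadratic avsps}
\label{sec_constructions}

By Equation~(\ref{eq_fold}) it suffices to find admissible pairs for which $\dim(L)$ is close to $2h$, while the parts at infinity have pairwise intersections of bounded size. Throughout, $\Tr$ is the absolute trace of the field in question.

\subsection{Constructions from partial spreads}

We first consider pairwise trivial intersections at infinity.

\begin{proposition}
  \label{prop_spread}
  For each $h\ge1$ there is a quadratic avsp with $4^h$ elements and $\eta=2^h$.
\end{proposition}
\begin{proof}
  On $V=\F_{2^h}\times\F_{2^h}$ the form $Q_b(x,y)=\Tr(bxy)$ is non-degenerate for all $b\neq0$. Take $L=\{Q_b:\Tr(b)=0\}$ and $R=Q_c$ with $\Tr(c)=1$. This pair is admissible with $\dim(L)=h-1$ and $L_a=\{0\}$ for all $a\neq0$.
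\end{proof}

This gives folding number $\sqrt s$. We claim no novelty for this exponent: the forms are those of the standard vectorial bent function \cite{Nyberg91}, and we recall that spreads have been used elsewhere to reach $\sqrt s$, although we cannot give a reference. Trivial intersections cannot give more. If $L_a=\{0\}$ for all $a\neq0$, then every non-zero form in the span of $R$ and $L$ is non-degenerate. Such a space has dimension at most $h$ \cite{Nyberg91}, so that $\dim(L)\le h-1$ and $\eta\ge2^h$.

\subsection{Constructions from Gold forms}

We therefore let the parts at infinity meet. They also meet in the Klein quadric example of \cite{BFIK}. There they are the graphs of the maps $y\mapsto\zeta y^{q^2}+\zeta^qy^q$ on $\F_{q^3}$, which represent the polar forms of the Gold forms $\Tr(\zeta y^{q^2+1})$. We use Gold forms on an extension of $\F_2$ of large odd degree, with the roles of coefficient and argument interchanged. These forms are degenerate, so we add one coordinate. The added term has to depend additively on the coefficient, and this is what dictates our choice of the exponent.

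Let $h\ge1$, $d=2h-1$, $F=\F_{2^d}$, and $\theta=2^h$. Since $\theta^2=2\cdot2^d$, we have
\begin{equation}
  x^{\theta^2}=x^2\quad\text{for all }x\in F.\label{eq_theta}
\end{equation}
In particular, $x\mapsto x^{\theta-1}$ and $x\mapsto x^{\theta+1}$ are mutually inverse permutations of $F\setminus\{0\}$, and $x^\theta=x$ holds only for $x\in\F_2$. Moreover, $\Tr(x^\theta)=\Tr(x)$ and $\Tr(1)=1$. On the $2h$-dimensional space $V=F\times\F_2$ we consider the quadratic forms
\[
  Q_b(x,z)=\Tr\!\left(bx^{\theta+1}\right)+z\Tr\!\left(b^\theta x\right),\qquad b\in F.
\]
The map $b\mapsto Q_b$ is $\F_2$-linear. It is injective since $Q_b(x,1)+Q_b(x,0)=\Tr(b^\theta x)$.

\begin{lemma}
  \label{lemma_radical}
  We have $(x,z)\in\rad(Q_b)$ if and only if
  \begin{equation}
    b^\theta x^2+bx+zb^2=0\qquad\text{and}\qquad\Tr\!\left(b^\theta x\right)=0.\label{eq_radical}
  \end{equation}
\end{lemma}
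\begin{proof}
  The polar form of $Q_b$ maps the pair $(x,z)$, $(y,t)$ to
  \[
    \Tr\!\left(bx^\theta y\right)+\Tr\!\left(bxy^\theta\right)+z\Tr\!\left(b^\theta y\right)+t\Tr\!\left(b^\theta x\right).
  \]
  Raise the arguments of the first and the third trace to the power $\theta$. By (\ref{eq_theta}) the expression becomes
  \[
    \Tr\!\left(\left(b^\theta x^2+bx+zb^2\right)y^\theta\right)+t\Tr\!\left(b^\theta x\right).
  \]
  This vanishes for all $(y,t)\in V$ exactly when (\ref{eq_radical}) holds.
\end{proof}

\begin{lemma}
  \label{lemma_nondegenerate}
  If $\Tr(b)=1$, then $Q_b$ is non-degenerate.
\end{lemma}
\begin{proof}
  For any $b\neq0$ we may substitute $u=b^{\theta-1}x$ and multiply the first equation in (\ref{eq_radical}) by $b^{\theta-2}$. The two conditions become
  \begin{equation}
    u^2+u=zb^\theta\qquad\text{and}\qquad\Tr(bu)=0.\label{eq_normalized}
  \end{equation}
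  Now let $\Tr(b)=1$. Taking the trace of the first equation gives $z=0$, and hence $u\in\F_2$. Then $0=\Tr(bu)=u$, so that $x=0$.
\end{proof}

The next lemma is an instance of the usual bound on the number of roots of a linearized polynomial. We give a direct argument.

\begin{lemma}
  \label{lemma_roots}
  Let $(x,z)\in V\setminus\{0\}$. The number of $b\in F$ with $b^\theta x^2+bx+zb^2=0$ is at most $2$ if $z=0$, and at most $4$ if $z=1$.
\end{lemma}
\begin{proof}
  If $z=0$, then $x\neq0$, and a non-zero solution satisfies $b^{\theta-1}=x^{-1}$. This determines $b$.

  Let $z=1$. We may assume that there is a solution $b_0\neq0$, so that $b_0^\theta x^2=b_0x+b_0^2$. Write $b=b_0c$ and $e=c^\theta+c$. By (\ref{eq_theta}) we have $e^\theta=c^2+c^\theta$, and therefore
  \[
    b^\theta x^2+bx+b^2=\left(b_0x+b_0^2\right)c^\theta+b_0xc+b_0^2c^2=b_0xe+b_0^2e^\theta.
  \]
  So $b$ is a solution if and only if $e=0$ or $e^{\theta-1}=x/b_0$. This leaves at most two values for $e$. The additive map $c\mapsto c^\theta+c$ has kernel $\F_2$, so each of them comes from at most two values of $c$.
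\end{proof}

\begin{theorem}
  \label{thm_partition}
  Let $R=Q_1$ and $L=\{Q_b:\Tr(b)=0\}$. Then $(R,L)$ is admissible, and $\cA=\cA(R,L)$ is an avsp of a $(4h-2)$-dimensional space with $4^h$ elements and $\eta(\cA)\le8$. It is tight, and it is irreducible for $h\ge3$.
\end{theorem}
\begin{proof}
  We have $R+L=\{Q_b:\Tr(b)=1\}$, so the pair is admissible by Lemma~\ref{lemma_nondegenerate}. Moreover, $\dim(L)=d-1=2h-2$ and $\dim(X)=4h-2$. Lemmas~\ref{lemma_radical} and~\ref{lemma_roots} give $\#L_a\le4$ for all $a\neq0$. Hence Equation~(\ref{eq_fold}) yields $\eta(\cA)=2\max_{a\neq0}\#L_a\le8$.

  A vector in all parts at infinity has the form $(Q_b,0)$ with $\rad(Q_b)=V$. Taking $(x,z)=(0,1)$ in (\ref{eq_radical}) gives $b=0$. So $\cA$ is tight.

  Now let $d\ge5$ and assume that a proper affine subspace $Y$ is a union of $k\ge2$ elements of $\cA$. For two of them, say $A_v$ and $A_w$, disjointness gives $\dim(Y)\ge\dim(A_v^\infty+A_w^\infty)+1$. By Lemma~\ref{lemma_partition} this means
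  \[
    k=\frac{\#Y}{2^{d-1}}\ge\frac{2^d}{\#L_{v+w}}\ge8.
  \]
  In particular, we can choose $v$ and $w$ with the same last coordinate. Then $\#L_{v+w}\le2$ and $k\ge16$. Since $Y$ lies in an affine hyperplane, this contradicts $\eta(\cA)\le8$.
\end{proof}

We remark that $\eta(\cA)=8$ for $h\ge2$. Choose $e\in F\setminus\F_2$ with $\Tr(e)=0$, and define $u_0$, $b_0$, and $x$ by $u_0+1=e^{1-\theta}$, $b_0^\theta=u_0^2+u_0$, and $x=u_0b_0^{1-\theta}$. Then $b_0\neq0$ solves the equation of Lemma~\ref{lemma_roots} for $(x,1)$, and $x/b_0=e^{\theta-1}$. As $c^\theta+c=e$ is solvable, there are four solutions $b$. All of them give elements of $L_{(x,1)}$. Indeed, for $z=1$ and $b\neq0$ the first equation in (\ref{eq_normalized}) implies both $\Tr(b)=0$ and $\Tr(bu)=\Tr(u^{\theta+2}+u^{\theta+1})=0$, where we use $(u^{\theta+1})^\theta=u^{\theta+2}$.

\section{The minimum possible folding number}
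\label{sec_minimum}

Let $\varphi(s)$ be the smallest folding number of a Boolean function of sparsity at least $s$, in any number of variables. The results of \cite{MS} and \cite{HHLO} give $3\le\varphi(s)=O(s^{5/6})$ for $s>4$, and Proposition~\ref{prop_spread} gives $\varphi(s)=O(\sqrt s)$.

\begin{theorem}
  \label{thm_main}
  For each $h\ge1$ there is a Boolean function $f_h\colon\F_2^{4h-2}\to\{\pm1\}$ with exactly $4^h$ non-zero Fourier coefficients, all equal to $\pm2^{-h}$, and with $\fold(f_h)\le8$. Consequently,
  \[
    3\le\varphi(s)\le8\qquad\text{for all }s>4.
  \]
\end{theorem}
\begin{proof}
  Apply Proposition~\ref{prop_function} to the pair in Theorem~\ref{thm_partition}. The lower bound is Lemma~\ref{lemma_three_pairs}.
\end{proof}

Explicitly, on the affine space of all $(b,y,t)\in F\times F\times\F_2$ with $\Tr(b)=1$ we have
\[
  f_h(b,y,t)=2^{-h}\sum_{x\in F}\sum_{z\in\F_2}(-1)^{\Tr\left(bx^{\theta+1}+zb^\theta x+yx\right)+tz}.
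\]
Lemmas~\ref{lemma_two_pairs} and~\ref{lemma_three_pairs} show that a flat Boolean function of sparsity greater than $4$ has folding number at least $4$. So among flat functions $f_h$ is optimal up to a factor of two.

The folding number also controls restrictions by several parities. Note that $f_h$ has spectral norm $2^h$.

\begin{corollary}
  \label{cor_restriction}
  Let $s=4^h$. The restriction of $f_h$ to any affine subspace of codimension $k$ has sparsity at least $s-16\left(2^k-1\right)$ and spectral norm at least $\sqrt s-16\left(2^k-1\right)/\sqrt s$.
\end{corollary}
\begin{proof}
  Let $W$ be the $k$-dimensional space of linear forms that are constant on the subspace. The Fourier coefficients of the restriction correspond to the cosets of $W$, and each is a signed sum of the coefficients of $f_h$ in that coset. At most $2\sum_{\gamma\in W\setminus\{0\}}m_{f_h}(\gamma)\le16\left(2^k-1\right)$ elements of $S_{f_h}$ share their coset with another element of $S_{f_h}$. Each of the remaining ones gives a coefficient of absolute value $1/\sqrt s$.
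\end{proof}

Thus one parity query lowers the sparsity of $f_h$ by at most $16$, and more than $\log_2(s)-5$ queries are needed to halve it, whatever the answers are.

Shpilka, Tal, and Volk \cite{STV} showed that a Boolean function of spectral norm $N>1$ has a restriction to an affine hyperplane whose spectral norm is at most $N-1/N$. Their constructions of parity decision trees rest on this step. The case $k=1$ of Corollary~\ref{cor_restriction} shows that the order of the decrement cannot be improved:

\begin{corollary}
  For each $N=2^h\ge2$ there is a Boolean function of spectral norm $N$ all of whose restrictions to affine hyperplanes have spectral norm at least $N-16/N$.
\end{corollary}

\section{Conclusion}
\label{sec_conclusion}

The identity $f^2=1$ forces every sum of two distinct elements of the Fourier support to be repeated, but it forces only a bounded number of repetitions. The proof identifies the folding number with the largest number of elements of a quadratic avsp in a hyperplane. The log-rank conjecture itself is not affected, since $f_h$ has only $2\log_2(s)-2$ variables. What is ruled out is any general guarantee that a single parity query removes an unbounded number of Fourier coefficients. The following questions remain:
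\begin{enumerate}
  \item What is the eventual value of the non-decreasing function $\varphi$? By Theorem~\ref{thm_main} it lies in $\{3,\dots,8\}$.
  \item Are there quadratic avsps with $\eta=4$ and arbitrarily many elements?
  \item Are there Boolean functions of arbitrarily large sparsity and bounded folding number that are not flat?
  \item For bounded folding number, can the span of the Fourier support have dimension $\omega(\log s)$?
  \item Can the sparsity $s\ge2$ of a Boolean function always be halved by a restriction of codimension $O(\log s)$? By Corollary~\ref{cor_restriction} this order would be best possible.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Agievich}
S.~Agievich. Bent rectangles. In \emph{Boolean Functions in Cryptology and Information Security}, IOS Press, 2008.

\bibitem{BFIK}
J.~Bamberg, Y.~Filmus, F.~Ihringer, and S.~Kurz. Affine vector space partitions. \emph{Des. Codes Cryptogr.} 93, 331--357. Preprint: arXiv, November 2022.

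\bibitem{Gold}
R.~Gold. Maximal recursive sequences with 3-valued recursive cross-correlation functions. \emph{IEEE Trans. Inform. Theory} 14 (1968), 154--156.

\bibitem{HHL}
H.~Hatami, K.~Hosseini, and S.~Lovett. Structure of protocols for XOR functions. \emph{SIAM J. Comput.} 47 (2018), 208--217.

\bibitem{HHLO}
H.~Hatami, K.~Hosseini, S.~Lovett, and A.~Ostuni. Refuting approaches to the log-rank conjecture for XOR functions. In \emph{Proc. ICALP}, 2024.

\bibitem{Kerdock}
A.~M. Kerdock. A class of low-rate nonlinear binary codes. \emph{Inform. Control} 20 (1972), 182--187.

\bibitem{LM}
G.~Leander and G.~McGuire. Construction of bent functions from near-bent functions. \emph{J. Combin. Theory Ser. A} 116 (2009), 960--970.

\bibitem{LS}
L.~Lov\'asz and M.~Saks. Lattices, M\"obius functions and communication complexity. In \emph{Proc. FOCS}, 1988.

\bibitem{MS}
N.~S. Mande and S.~Sanyal. On parity decision trees for Fourier-sparse Boolean functions. In \emph{Proc. FSTTCS}, 2020.

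\bibitem{MO}
A.~Montanaro and T.~Osborne. On the communication complexity of XOR functions. arXiv:0909.3392, 2009.

\bibitem{Nyberg91}
K.~Nyberg. Perfect nonlinear S-boxes. In \emph{Proc. EUROCRYPT}, 1991.

\bibitem{Nyberg93}
K.~Nyberg. Differentially uniform mappings for cryptography. In \emph{Proc. EUROCRYPT}, 1993.

\bibitem{STV}
A.~Shpilka, A.~Tal, and B.~L. Volk. On the structure of Boolean functions with small spectral norm. \emph{Comput. Complexity} 26 (2017), 229--273.

\bibitem{Tits}
J.~Tits. Ovo\"{\i}des et groupes de Suzuki. \emph{Arch. Math.} 13 (1962), 187--198.

\bibitem{TWXZ}
H.~Y. Tsang, C.~H. Wong, N.~Xie, and S.~Zhang. Fourier sparsity, spectral norm, and the log-rank conjecture. In \emph{Proc. FOCS}, 2013.

\bibitem{Zhang}
S.~Zhang. Parity decision trees of depth $O(4^d\log\|\widehat f\|_1)$ for Boolean functions $f$ of $\F_2$-degree $d$. arXiv:2611.03452, 2026.

\end{thebibliography}

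\end{document}
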